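\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\Ac{\mathcal A}
\def\Cc{\mathcal C}
\def\Fc{\mathcal F}
\def\Ic{\mathcal I}
\def\Lc{\mathcal L}
\def\Wc{\mathcal W}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the sharp quantization and empirical Wasserstein rates for It\^o processes}
\author{Claude}
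\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Yuan proved that an It\^o process whose initial value and integrands
are dominated by a random variable in $L^\rho$ has $n$-point $L^q$
quantization error $O((\log n)^{-1/2})$ in the supremum norm, for all
$1\le q<\rho$. We give a short proof of this theorem. Time is divided into
equal blocks, and each block is cut into as many equal pieces as the path
requires there. The size of the codebook depends only on the total number of
pieces, which is controlled by the Burkholder--Davis--Gundy inequality and
linearity of expectation. No trees, exponential inequalities or chaining are
needed. We also prove the Brownian lower bound directly, and we shorten the
passage to empirical measures. The latter argument gives the mean Wasserstein
rate of He and Yuan and removes one of the two terms in their deviation bound.
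\end{abstract}

\noindent\textbf{MSC2010 subject classification:}
Primary 60B10; Secondary 60H05, 41A46, 49Q22.

\tableofcontents

\section{Introduction}

Let $X$ be an It\^o process in $\R^d$, regarded as a random element of
$C([0,T];\R^d)$ with the supremum norm. Its law $\mu$ can be discretized by
choosing $n$ paths as well as possible, which leads to the quantization error
$e_{n,q}(X)$, or by forming the empirical measure $\mu_N$ of $N$ independent
samples, which leads to the Wasserstein error $\Wc_p(\mu_N,\mu)$. For Brownian
motion, both errors decay like the inverse square root of the logarithm of the
number of paths \cite{DS06,BLG14}. He and Yuan \cite{HY26} recently showed that
\[
    e_{n,q}(X)\le C(\log n)^{-1/2},
    \qquad
    \E\Wc_p(\mu_N,\mu)\le C(\log N)^{-1/2},
    \qquad 1\le p,q<\rho,
\]
as soon as the initial value, the drift and the diffusion integrand are
bounded by a random variable $\Lambda_X\in L^\rho$. Their proof encodes a path
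by a random binary forest. It bounds the size of the forest through conditional
exponential martingale estimates, which must be combined both within and across
the dyadic levels. How much of this is needed to reach the exponent $1/2$?

We show that one polynomial moment of the local oscillations is enough.
Theorem~\ref{thm:quant} below is the main theorem of \cite{HY26}, with the same
hypotheses, range of exponents and dependence of the constant.
Theorem~\ref{thm:mean} is their empirical rate, and Theorem~\ref{thm:dev}
slightly strengthens their deviation bound. The proofs have three components.

The first, Proposition~\ref{prop:cover}, is deterministic. Divide $[0,T]$ into
$\ell$ equal blocks, and cut the $i$th block into the smallest number $k_i$ of
equal pieces on which the path oscillates by at most $\ell^{-1/2}$. We define
an explicit homogeneous functional $S_\ell$ of the path such that
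$S_\ell\le1$ forces $k_1+\dots+k_\ell\le2\ell$. There are at most $4^\ell$
such vectors $(k_i)$. Rounding the path on the resulting grid therefore covers
$\{S_\ell\le1\}$ by $e^{O(\ell)}$ balls of radius $O(\ell^{-1/2})$.

The second, Proposition~\ref{prop:moment}, is the bound
$\E S_\ell(X)^\rho\le C\E\Lambda_X^\rho$, uniformly in $\ell$. A power of
$S_\ell$ is a sum over deterministic intervals, so its expectation is estimated
one interval at a time, and the dependence between intervals plays no role.
Theorem~\ref{thm:quant} follows by using integer multiples of a single
codebook.

The third, Proposition~\ref{prop:transfer}, passes to empirical measures. We
dominate $\Wc_p^p(\mu_N,\mu)$ by one explicit function of the sample and
estimate its mean and one centered moment. The law does not have to be
truncated.

\subsection{Related work}

The closest work is \cite{HY26}, which contains the only earlier proof of
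Theorem~\ref{thm:quant} known to us. We keep four of its ideas: a time grid
that depends on the path, interpolation of lattice values on that grid,
truncation of the integrands, and projection of the sample onto about $\sqrt N$
codewords. What changes is the grid and the way its size is controlled; see
Remark~\ref{rem:comparison}. The sequel \cite{HY26b} concerns the adapted
Wasserstein distance.

Before \cite{HY26}, the order $(\log n)^{-1/2}$ in the supremum norm was known
for Brownian motion \cite{DFMS03,DS06} and for diffusions with additional
structure or smoothness \cite{De08,CDMR09}. Luschgy and Pag\`es \cite{LP08}
obtained it for general It\^o processes, with the error measured in an integral
norm.

The individual devices used below have classical sources. Coding a function by
a lattice walk goes back to Kolmogorov and Tikhomirov \cite{KT59}, and the use
of adaptive partitions in entropy estimates to Birman and Solomjak \cite{BS67}.
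Our functional $S_\ell$ is an elementary substitute for a Besov norm of
smoothness $1/2$; see Roynette \cite{Ro93} for the Besov regularity of Brownian
paths. Coarse grids with cellwise uniform refinement appear in step-size
control for SDEs \cite{HMR01}, and Creutzig, M\"uller-Gronbach and Ritter
\cite{CMR07} showed that free knots remove the logarithmic loss of fixed grids
in the supremum norm. The passage from a covering bound and a higher moment to
a quantization bound follows the principle of Dereich
\cite[Lemma~2.1]{De04}. The tail integration in
Proposition~\ref{prop:moment} is the one used for Lenglart's domination
inequality \cite{Le77}.

For empirical measures, reduction to a finite set is a standard method
\cite{BLG14}. We combine it with the weighted total variation bound
\cite[Theorem~6.15]{Vi09}, a binomial estimate used by Fournier and Guillin
\cite{FG15}, and the martingale method of Yurinskii \cite{Yu74} and de Acosta
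\cite{dA81}. Dedecker and Merlev\`ede \cite{DM19} prove related moment
inequalities in $\R^d$. The works in these two paragraphs are cited for credit,
and none of their theorems is used as an input.

Section~\ref{sec:main} states the results. Section~\ref{sec:app} applies the
method to integrands that are unbounded in time. All proofs are in
Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Notation and conventions}

Fix $T>0$ and $d,m\in\N=\{1,2,\dots\}$. We write $|\cdot|$ for the Euclidean
norm and $\|\cdot\|$ for the Hilbert--Schmidt norm. The path space
$\Cc^d:=C([0,T];\R^d)$ carries the norm $\|x\|_\infty:=\sup_t|x_t|$, and
$\Wc_p$ is the associated $p$-Wasserstein distance. For $x\in\Cc^d$, a finite
set $\Ac\subset\Cc^d$ and an interval $I\subset[0,T]$ of length $|I|$, put
\[
    d_\infty(x,\Ac):=\min_{y\in\Ac}\|x-y\|_\infty,
    \qquad
    \osc_I(x):=\sup_{s,t\in I}|x_t-x_s|.
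\]
The filtration $(\Fc_t)$ satisfies the usual conditions, and $W$ is an
$m$-dimensional $(\Fc_t)$-Brownian motion. The letter $C$ denotes a constant
that may change between occurrences and depends only on the parameters named in
the statement being proved.

We use the following textbook facts. If $M$ is a continuous local martingale
in $\R^d$ with $M_0=0$, then $M$ vanishes identically, almost surely, on the
event $\{\tr\langle M\rangle_T=0\}$. Moreover, the Burkholder--Davis--Gundy
inequality
\begin{equation}\label{eq:BDG}
    \E\|M\|_\infty^r\le C_{d,r}\,\E\bigl(\tr\langle M\rangle_T\bigr)^{r/2},
    \qquad r\ge2,
\end{equation}
holds; see \cite[Chapter~IV]{RY99} for both facts. Only for
Theorem~\ref{thm:dev} do we need Burkholder's inequality \cite{Bu73}: for
martingale differences $D_1,\dots,D_N$,
\begin{equation}\label{eq:Burkholder}
    \E\Bigl|\sum_{i=1}^ND_i\Bigr|^s
    \le C_s\,\E\Bigl(\sum_{i=1}^ND_i^2\Bigr)^{s/2},
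    \qquad s>1.
\end{equation}

The standing hypothesis is that of \cite{HY26}.

\begin{assumption}\label{ass:main}
The process $X$ is given by
\begin{equation}\label{eq:Ito}
    X_t=X_0+\int_0^ta_s\,ds+\int_0^tH_s\,dW_s,
    \qquad 0\le t\le T,
\end{equation}
with $X_0$ measurable with respect to $\Fc_0$, and with progressively
measurable $a$ and $H$ taking values in $\R^d$ and $\R^{d\times m}$. For some
$\rho>1$, the random variable
\[
    \Lambda_X:=1\vee|X_0|\vee\esssup_{0\le s\le T}|a_s|
    \vee\esssup_{0\le s\le T}\|H_s\|
\]
satisfies $\E\Lambda_X^\rho<\infty$.
\end{assumption}

\subsection{Functional quantization rate}

The quantization error of a random element $Z$ of $\Cc^d$ is
\[
    e_{n,q}(Z):=\inf\Bigl\{\bigl(\E d_\infty(Z,\Ac)^q\bigr)^{1/q}:
    \Ac\subset\Cc^d,\ 1\le|\Ac|\le n\Bigr\},
\]
where the codebooks $\Ac$ are deterministic.

\begin{theorem}[{\cite[Theorem~2.1]{HY26}}]\label{thm:quant}
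Let Assumption~\ref{ass:main} hold and let $1\le q<\rho$. There is a constant
$C=C(d,T,q,\rho,\E\Lambda_X^\rho)$ such that
\[
    e_{n,q}(X)\le C(\log n)^{-1/2},\qquad n\ge2.
\]
Conversely, let $\bar B:=(B,0,\dots,0)$, where $B$ is a real Brownian motion.
Then, for every $q\ge1$,
\[
    e_{n,q}(\bar B)\ge\frac{\sqrt T}{28}(\log n)^{-1/2},\qquad n\ge2.
\]
As $\Lambda_{\bar B}=1$, the exponent $1/2$ is optimal on each class
$\{\E\Lambda_X^\rho\le M\}$ with $M\ge1$.
\end{theorem}

\begin{proof}
See Subsection~\ref{subsec:proofs-main}.
\end{proof}

\begin{remark}\label{rem:comparison}
In \cite{HY26}, the upper bound is first proved for bounded characteristics.
That proof counts binary forests and derives an exponential moment for their
size from a conditional maximal inequality, an iteration along each level, and
a H\"older inequality across levels. The result is then applied on dyadic ranges of
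$\Lambda_X$, each with its own share of the codewords. Here the forest is
replaced by a vector of integers, the exponential moment by the
sum~\eqref{eq:sum}, and the allocation of codewords by dilations of one
codebook. The longer argument does give something that ours does not: for
bounded characteristics, an exponentially small probability that the coding
fails \cite[Proposition~4.2]{HY26}. Theorem~\ref{thm:quant} does not require
this.
\end{remark}

\subsection{Mean Wasserstein rate}

Let $X_1,\dots,X_N$ be independent copies of $X$. Write $\mu:=\Lc(X)$ and
$\mu_N:=N^{-1}\sum_{i=1}^N\delta_{X_i}$.

\begin{theorem}[{\cite[Theorem~2.2]{HY26}}]\label{thm:mean}
Let Assumption~\ref{ass:main} hold and let $1\le p<\rho$. There is a constant
$C=C(d,T,p,\rho,\E\Lambda_X^\rho)$ such that
\[
    \E\Wc_p(\mu_N,\mu)\le\bigl(\E\Wc_p(\mu_N,\mu)^p\bigr)^{1/p}
    \le C(\log N)^{-1/2},\qquad N\ge2.
\]
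\end{theorem}

\begin{proof}
See Subsection~\ref{subsec:proofs-main}.
\end{proof}

Since $\mu_N$ has at most $N$ atoms, $\Wc_p(\mu_N,\mu)\ge e_{N,p}(X)$ for every
sample. Hence $\bar B$ shows that this rate is also optimal.

\subsection{Concentration inequality}

\begin{theorem}\label{thm:dev}
In the setting of Theorem~\ref{thm:mean}, let
$\beta:=\min\{\rho/p-1,\ \rho/(2p)\}$. There is a constant
$C=C(d,T,p,\rho,\E\Lambda_X^\rho)$ such that
\[
    \P\Bigl(\Wc_p(\mu_N,\mu)>C(\log N)^{-1/2}+t\Bigr)
    \le CN^{-\beta}t^{-\rho},\qquad N\ge2,\quad t>0.
\]
\end{theorem}

\begin{proof}
See Subsection~\ref{subsec:proofs-main}.
\end{proof}

\begin{remark}
The first bound in \cite[Theorem~2.3]{HY26} has the additional term
$\exp\bigl(-c_pNt^{2p}(\log N)^{-p^2/(\rho-p)}\bigr)$ on the right, so it
follows from Theorem~\ref{thm:dev}. The second bound there is the case
$t=(\log N)^{-1/2}$.
\end{remark}

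\section{An application to integrands unbounded in time}\label{sec:app}

Luschgy and Pag\`es \cite{LP08} assume that
$\sup_t\E(|a_t|^\rho+\|H_t\|^\rho)<\infty$, which gives no control of
$\Lambda_X$. By \cite[Example~2.5]{HY26}, this condition with $\rho=2$ does not
imply the rate $(\log n)^{-1/2}$ in the supremum norm. Our argument shows that
it does when $\rho>4$, and that an integrated version is enough. We do not
treat the range $2<\rho\le4$.

\begin{proposition}\label{prop:integrated}
Let $X$ be an It\^o process as in \eqref{eq:Ito}, let $\rho>4$, and suppose that
\[
    M:=\E|X_0|^\rho+\E\int_0^T\bigl(|a_s|^\rho+\|H_s\|^\rho\bigr)\,ds<\infty.
\]
Then the upper bounds in Theorems~\ref{thm:quant}--\ref{thm:dev} hold, with $M$
in place of $\E\Lambda_X^\rho$ in the constants.
\end{proposition}

\begin{proof}
See Subsection~\ref{subsec:proof-app}.
\end{proof}

\section{Technical results and proofs}\label{sec:proofs}

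\subsection{Proofs of the main results}\label{subsec:proofs-main}

Fix an exponent $r>4$. For $\ell\in\N$, call the intervals
$[(i-1)T/\ell,\,iT/\ell]$, $1\le i\le\ell$, the \emph{blocks}. Let $\Ic_\ell$
be the family of all closed intervals obtained by cutting a block into $k$
equal pieces, for some $k\ge1$. For each $k$, it contains $k\ell$ intervals of
length $T/(k\ell)$. Since $r>4$,
\begin{equation}\label{eq:sum}
    \ell^{r/2-1}\sum_{I\in\Ic_\ell}|I|^{r/2}
    =T^{r/2}\sum_{k\ge1}k^{1-r/2}<\infty,
\end{equation}
and this number does not depend on $\ell$. Define a Borel map
$S_\ell:\Cc^d\to[0,\infty]$ by
\[
    S_\ell(x):=\Bigl(\|x\|_\infty^r
    +\ell^{r/2-1}\sum_{I\in\Ic_\ell}\osc_I(x)^r\Bigr)^{1/r}.
\]
It satisfies $S_\ell(x)\ge\|x\|_\infty$ and $S_\ell(cx)=cS_\ell(x)$ for $c>0$.

\subsubsection{A deterministic codebook}

\begin{proposition}\label{prop:cover}
For every $\ell\in\N$ there is a set $\Ac_\ell\subset\Cc^d$, containing the
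zero path, such that $|\Ac_\ell|\le(4\cdot27^d)^\ell$ and
\[
    d_\infty(x,\Ac_\ell)\le(1+\sqrt d)\,\ell^{-1/2}
    \qquad\text{whenever }S_\ell(x)\le1.
\]
\end{proposition}

\begin{proof}
Put $\delta:=\ell^{-1/2}$ and let $S_\ell(x)\le1$.

\smallskip
\noindent\textbf{Step 1. Choose the grid.}
Call $I\in\Ic_\ell$ \emph{bad} if $\osc_I(x)>\delta$. Since
\[
    \sum_{I\in\Ic_\ell}\osc_I(x)^r\le\ell^{1-r/2}=\ell\,\delta^r,
\]
there are at most $\ell$ bad intervals. Let $k_i$ be the smallest $k$ such that
none of the $k$ equal pieces of the $i$th block is bad. Each $k<k_i$ provides
a bad interval of length $T/(k\ell)$ in that block, and all these intervals are
distinct. Hence $\sum_i(k_i-1)\le\ell$. Cutting the $i$th block into $k_i$
equal pieces, for every $i$, gives a grid $0=t_0<\dots<t_L=T$ with
\[
    L=k_1+\dots+k_\ell\le2\ell,
    \qquad
    \osc_{[t_{j-1},t_j]}(x)\le\delta,\quad 1\le j\le L.
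\]

\smallskip
\noindent\textbf{Step 2. Round the path.}
Let $z_j:=\lfloor x_{t_j}/\delta\rfloor\in\mathbb Z^d$, with the integer part
taken in each coordinate. Let $\widehat x$ be the piecewise linear path through
the points $(t_j,\delta z_j)$. For $t\in[t_{j-1},t_j]$, both $\delta z_{j-1}$
and $\delta z_j$ lie within $(1+\sqrt d)\delta$ of $x_t$, and so does their
convex combination $\widehat x_t$. Thus
$\|x-\widehat x\|_\infty\le(1+\sqrt d)\delta$. Set
$\Ac_\ell:=\{\widehat x:S_\ell(x)\le1\}$, and note that $\widehat0=0$.

\smallskip
\noindent\textbf{Step 3. Count the codewords.}
The vector $(k_i)$ is determined by the set of its partial sums, a subset of
$\{1,\dots,2\ell\}$. So there are at most $4^\ell$ grids. Since
$|x_0|/\delta\le\ell$, there are at most $(2\ell+1)^d\le3^{d\ell}$ values of
$z_0$. Finally, each of the $L\le2\ell$ increments $z_j-z_{j-1}$ lies in
$\{-1,0,1\}^d$. Therefore
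$|\Ac_\ell|\le4^\ell\cdot3^{d\ell}\cdot3^{2d\ell}$.
\end{proof}

\subsubsection{The moment estimate and the quantization rate}

\begin{proposition}\label{prop:moment}
Let Assumption~\ref{ass:main} hold, and take $r:=\rho+4$. There is a constant
$C=C(d,T,\rho)$ such that
\begin{equation}\label{eq:moment}
    \sup_{\ell\in\N}\E S_\ell(X)^\rho\le C\,\E\Lambda_X^\rho.
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>0$, let
\[
    X^\lambda_t:=X_0\1_{\{|X_0|\le\lambda\}}
    +\int_0^ta_s\1_{\{|a_s|\le\lambda\}}\,ds
    +\int_0^tH_s\1_{\{\|H_s\|\le\lambda\}}\,dW_s.
\]
The initial value and the integrands of $X^\lambda$ are bounded by
$\Lambda_X\wedge\lambda$. Applying \eqref{eq:BDG} to the stochastic integral
over an interval $I\subset[0,T]$, and using $|I|^r\le T^{r/2}|I|^{r/2}$ for the
drift, we obtain
\[
    \E\osc_I(X^\lambda)^r\le C|I|^{r/2}\,\E(\Lambda_X\wedge\lambda)^r,
    \qquad
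    \E\|X^\lambda\|_\infty^r\le C\,\E(\Lambda_X\wedge\lambda)^r.
\]
Summing over $I\in\Ic_\ell$ with \eqref{eq:sum} gives
$\E S_\ell(X^\lambda)^r\le C\,\E(\Lambda_X\wedge\lambda)^r$.

On $\{\Lambda_X\le\lambda\}$, the initial value, the drift and the quadratic
variation of $X-X^\lambda$ all vanish, so $X=X^\lambda$ almost surely on this
event. By Markov's inequality,
\[
    \P\bigl(S_\ell(X)>\lambda\bigr)
    \le\P(\Lambda_X>\lambda)+C\lambda^{-r}\,\E(\Lambda_X\wedge\lambda)^r.
\]
Multiply by $\rho\lambda^{\rho-1}$ and integrate over $\lambda>0$. This proves
\eqref{eq:moment}, because
\[
    \int_0^\infty\rho\lambda^{\rho-1-r}(\Lambda_X\wedge\lambda)^r\,d\lambda
    =\frac{r}{r-\rho}\,\Lambda_X^\rho.\qedhere
\]
\end{proof}

\begin{remark}
As in \cite[Remark~2.2(ii)]{HY26}, one may replace $\int H\,dW$ by any
continuous local martingale $M$ with $M_0=0$ and $d\langle M\rangle_s=c_s\,ds$,
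and $\|H_s\|$ by $(\tr c_s)^{1/2}$. The only change is that the last integral
in $X^\lambda$ becomes $\int_0^t\1_{\{\tr c_s\le\lambda^2\}}\,dM_s$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
\noindent\textbf{Step 1. Upper bound.}
Let $K:=8\cdot27^d$. For $2\le n<K$, the codebook $\{0\}$ suffices, by
\eqref{eq:moment} and $\|X\|_\infty\le S_1(X)$. For $n\ge K$, put
\[
    \ell:=\Bigl\lfloor\frac{\log n}{\log K}\Bigr\rfloor,
    \qquad
    \Ac:=\bigl\{jy:\ y\in\Ac_\ell,\ j=1,\dots,2^\ell\bigr\},
    \qquad
    S:=S_\ell(X).
\]
Then $|\Ac|\le K^\ell\le n$. If $S\le2^\ell$, take $j:=1\vee\lceil S\rceil$.
Then $S_\ell(X/j)\le1$, and Proposition~\ref{prop:cover} gives
\[
    d_\infty(X,\Ac)\le j\,d_\infty(X/j,\Ac_\ell)
    \le(1+S)(1+\sqrt d)\,\ell^{-1/2}.
\]
If $S>2^\ell$, then $0\in\Ac$ gives
$d_\infty(X,\Ac)^q\le S^q\le2^{-\ell(\rho-q)}S^\rho$. Since $q<\rho$,
\eqref{eq:moment} yields
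\[
    \E d_\infty(X,\Ac)^q
    \le(1+\sqrt d)^q\ell^{-q/2}\,\E(1+S)^q+2^{-\ell(\rho-q)}\,\E S^\rho
    \le C\ell^{-q/2}.
\]
The upper bound follows from $\ell\ge\log n/(2\log K)$.

\smallskip
\noindent\textbf{Step 2. Lower bound.}
This is the usual small-ball argument; compare \cite{DFMS03}. Now put
$\ell:=\lceil\log_2n\rceil\le3\log n$, $h:=T/\ell$ and $\eps:=\sqrt h/8$. Fix
$y\in\Cc^d$. If $\|\bar B-y\|_\infty\le\eps$, then the increment of $B$ over
each of the $\ell$ blocks lies in a prescribed interval of length $4\eps$.
These increments are independent Gaussian variables of variance $h$, so
\[
    \P\bigl(\|\bar B-y\|_\infty\le\eps\bigr)
    \le\Bigl(\frac{4\eps}{\sqrt{2\pi h}}\Bigr)^\ell\le4^{-\ell}\le n^{-2}.
\]
For any codebook with $|\Ac|\le n$, a union bound gives
$\P(d_\infty(\bar B,\Ac)>\eps)\ge1/2$. Hence
\[
    e_{n,q}(\bar B)\ge e_{n,1}(\bar B)\ge\frac\eps2
    \ge\frac{\sqrt T}{16\sqrt{3\log n}}
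    \ge\frac{\sqrt T}{28\sqrt{\log n}}.\qedhere
\]
\end{proof}

\subsubsection{From quantization to empirical laws}

The proof of Theorem~\ref{thm:quant} is now complete. The other two theorems
follow from the next statement, which does not involve the It\^o structure.

\begin{proposition}\label{prop:transfer}
Let $1\le p<\rho$, and let $X$ be any random element of $\Cc^d$ such that
$\E\|X\|_\infty^\rho\le A$ and $e_{n,p}(X)\le A(\log n)^{-1/2}$ for all
$n\ge2$. Then the bounds of Theorems~\ref{thm:mean} and~\ref{thm:dev} hold with
$C=C(p,\rho,A)$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. An explicit majorant.}
Take a codebook with at most $\lceil\sqrt N\rceil$ points and nearly optimal
error, and add the zero path to it. The resulting set $\Ac$ satisfies
\[
    |\Ac|\le3\sqrt N,\qquad \E d_\infty(X,\Ac)^p\le C(\log N)^{-p/2}.
\]
Let $Q:\Cc^d\to\Ac$ be a Borel nearest-point map. Since $0\in\Ac$,
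\begin{equation}\label{eq:Q}
    \|x-Qx\|_\infty\le\|x\|_\infty,\qquad\|Qx\|_\infty\le2\|x\|_\infty.
\end{equation}
For $y\in\Ac$, write $w(y):=\mu(Q=y)$ and $w_N(y):=\mu_N(Q=y)$, and set
\[
    F:=\int\|x-Qx\|_\infty^p\,(\mu_N+\mu)(dx)
    +\sum_{y\in\Ac}\|y\|_\infty^p\,|w_N(y)-w(y)|.
\]
The integral bounds $\Wc_p(\mu_N,w_N)^p+\Wc_p(w,\mu)^p$. To couple $w_N$ with
$w$, leave their common mass in place and match the remaining mass arbitrarily.
As $\|y-y'\|_\infty^p\le2^{p-1}(\|y\|_\infty^p+\|y'\|_\infty^p)$, the cost is
at most $2^{p-1}$ times the sum in $F$. The triangle inequality gives
\begin{equation}\label{eq:majorant}
    \Wc_p(\mu_N,\mu)^p\le6^{p-1}F.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The mean.}
Let $\gamma:=\min\{1/2,\,1-p/\rho\}$. Since $Nw_N(y)$ is binomial with
parameters $N$ and $w(y)$,
\[
    \E|w_N(y)-w(y)|\le\min\bigl\{2w(y),\sqrt{w(y)/N}\bigr\}
    \le2N^{-\gamma}w(y)^{1-\gamma}.
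\]
By H\"older's inequality, \eqref{eq:Q} and $p/(1-\gamma)\le\rho$,
\[
    \sum_{y\in\Ac}\|y\|_\infty^p\,w(y)^{1-\gamma}
    \le|\Ac|^\gamma\bigl(\E\|QX\|_\infty^{p/(1-\gamma)}\bigr)^{1-\gamma}
    \le CN^{\gamma/2}.
\]
Therefore
\begin{equation}\label{eq:EF}
    \E F\le C(\log N)^{-p/2}+CN^{-\gamma/2}\le C(\log N)^{-p/2}.
\end{equation}
With \eqref{eq:majorant}, this gives the bound of Theorem~\ref{thm:mean}.

\smallskip
\noindent\textbf{Step 3. The deviation.}
Let $s:=\rho/p>1$, and let $F^{(i)}$ be obtained from $F$ by replacing $X_i$
with an independent copy $X_i'$. By \eqref{eq:Q},
\[
    |F-F^{(i)}|\le\frac{1+2^p}{N}
    \bigl(\|X_i\|_\infty^p+\|X_i'\|_\infty^p\bigr).
\]
The martingale differences
\[
    D_i:=\E[F\mid X_1,\dots,X_i]-\E[F\mid X_1,\dots,X_{i-1}]
    =\E[F-F^{(i)}\mid X_1,\dots,X_i]
\]
thus satisfy $\E|D_i|^s\le CN^{-s}$, and their sum is $F-\E F$. Apply
\eqref{eq:Burkholder}, followed by subadditivity of $u\mapsto u^{s/2}$ if
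$s\le2$ and by its convexity if $s>2$. This gives
\[
    \E|F-\E F|^s\le CN^{\max\{s/2-1,\,0\}}\sum_{i=1}^N\E|D_i|^s\le CN^{-\beta}.
\]
Finally, \eqref{eq:majorant}, the inequality $(u+t)^p\ge u^p+t^p$ and Markov's
inequality show that
\[
    \P\Bigl(\Wc_p(\mu_N,\mu)>(6^{p-1}\E F)^{1/p}+t\Bigr)
    \le\P\bigl(F-\E F>6^{1-p}t^p\bigr)\le CN^{-\beta}t^{-\rho}.
\]
In view of \eqref{eq:EF}, this is the bound of Theorem~\ref{thm:dev}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mean} and~\ref{thm:dev}]
By \eqref{eq:moment}, $\E\|X\|_\infty^\rho\le C\E\Lambda_X^\rho$. Together with
Theorem~\ref{thm:quant} for $q=p$, this allows us to apply
Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:integrated}}\label{subsec:proof-app}

\begin{proof}
Take $r:=\rho>4$ in the definition of $S_\ell$. By \eqref{eq:BDG} and
H\"older's inequality in time, $\E\|X\|_\infty^r\le CM$ and
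\[
    \E\osc_I(X)^r
    \le C|I|^{r/2-1}\,\E\int_I\bigl(|a_s|^r+\|H_s\|^r\bigr)\,ds.
\]
For each $k$, the intervals of $\Ic_\ell$ of length $T/(k\ell)$ tile $[0,T]$.
Hence
\[
    \E S_\ell(X)^\rho\le CM\Bigl(1+\sum_{k\ge1}k^{1-r/2}\Bigr)\le CM,
    \qquad\ell\in\N.
\]
This replaces \eqref{eq:moment}, which is the only property of $X$ used in the
proofs of the three upper bounds.
\end{proof}

\end{document}
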